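\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Tall}{T_{\mathrm{all}}}

\title{Margins and the smoothed complexity of Hartigan's $k$-means method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lloyd's method for $k$-means clustering is known to have polynomial smoothed
complexity. Telgarsky and Vattani conjectured that the same holds for Hartigan's
method, which transfers one point at a time. For $n$ points of $[0,1]^d$ perturbed by
Gaussian noise of level $\sigma$, the best available bound on the expected number of
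transfers is $k^{12kd}\,\mathrm{poly}(n,k,d,1/\sigma)$.

This paper disproves the conjecture. In a fixed dimension and for $\sigma=n^{-2}$, there
are inputs which, after perturbation, admit with high probability an initial clustering
from which Hartigan's method needs $2^{n^{\Omega(1)}}$ transfers, whatever the pivoting
rule. If the pivoting rule may be chosen, then executions of length $2^{k/2-1}$ exist
already for a Gaussian sample in the plane. In fixed dimension, the exponent of the known
upper bound is therefore sharp up to a factor of order $\log k$.
\end{abstract}

\section{Introduction}\label{Introduction}

To design a quantizer from data, one splits $n$ points of $\R^d$ into $k$ clusters and
represents each cluster by its mean. The quality of the result is measured by the
distortion, that is the sum of the squared distances from the points to their
representatives. Exact minimization is out of reach in general, and practice relies on
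two local methods. Lloyd's method \cite{Lloyd} sends all points to their nearest
representatives, recomputes the means, and repeats. Hartigan's method
\cite{Hartigan,HW}, also called the Hartigan--Wong method, transfers a single point to
another cluster whenever this lowers the distortion, the displacement of the two means
being taken into account. Which improving transfer is performed is decided by a pivoting
rule. Telgarsky and Vattani \cite{TV} showed that the local optima of the second method
are fixed points of the first, that the converse fails, and that in experiments the
second method finds better clusterings in comparable time.

Both methods are slow in the worst case. Lloyd's method may need $2^{\Omega(n)}$
iterations in the plane \cite{Vattani}. Hartigan's method, with a suitable pivoting rule,
may need $2^{\Omega(n)}$ transfers on the line \cite{MvR}, and finding one of its local
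optima is PLS-hard in high dimension \cite{MMRS}.

Such examples are usually discounted by means of smoothed analysis \cite{ST}. An adversary
chooses $n$ points in $[0,1]^d$, each point receives an independent
$\mathcal N(0,\sigma^2I_d)$ perturbation, and the running time from the worst
initialization is averaged over the noise. Arthur, Manthey and R\"oglin \cite{AMR} proved
that for Lloyd's method this average is polynomial in $n$, $k$, $d$ and $1/\sigma$.
Telgarsky and Vattani conjectured a polynomial smoothed bound for Hartigan's method too
(see \cite{TV} and the introduction of \cite{MvR}). The best result in this direction is
due to Manthey and van Rhijn \cite{MvR}: if $4kd\le n$ and $\sigma\le 1$, then the
expected number of transfers is at most
\begin{equation}\label{known}
k^{12kd}\,\mathrm{poly}(n,k,d,1/\sigma),
\end{equation}
for every initialization and every pivoting rule. A bound of the same shape had preceded
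the polynomial bound for Lloyd's method \cite{MR}, so it was natural to expect that the
factor $k^{12kd}$ could be removed.

The present paper shows that it cannot. The smoothed complexity of Hartigan's method is
superpolynomial in a fixed dimension, and no pivoting rule remedies this. Moreover, an
exponential dependency on $k$ is necessary in \eqref{known} in every dimension $d\ge2$,
even for data made of pure noise.

One step of the proof resembles the margin argument of Levrard
\cite[Proposition 2.1 and Lemma 4.1]{Levrard}. Points at some distance from the boundaries
between cells keep their labels when the code points move slightly, and by the centroid
condition their contribution to the distortion is an exact quadratic function of the code
points. All other effects come from the points close to the boundaries. In \cite{Levrard}
the latter points are assumed to have small mass, and fast statistical rates follow. Here
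a similar splitting is used to reduce Hartigan's method to a game played by a few boundary
points, whose parameters are the means of the points that have a margin. These means can
be tuned with exponential precision through the initial clustering. If the boundary points
exchange distortion only along the edges of a tree, this freedom is enough to cancel the
noise.

Several other ingredients have precedents. The closest result in spirit is the
superpolynomial smoothed lower bound of Michel and Scott \cite{MS} for the 3-FLIP
heuristic for Max-Cut. The exponential precision of random subset sums, and the second
moment method used to obtain it, go back to \cite{KKLO,Lueker}. Chains of gadgets, each of
which restarts the next one twice, appear in \cite{Vattani,MvR}. Exponential ascents for
path-shaped interactions are given in \cite{KCJ}, and Max-Cut instances without noise that
are slow for every pivoting rule are given in \cite{MT,MS}. None of these results is needed
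in the proofs below.

Section \ref{Notation} introduces margins and token games, and states the proposition that
links these games to Hartigan's method. The two lower bounds are presented in Section
\ref{Results} and proved in Section \ref{Proofs}. The proofs of four intermediate results
are deferred to Section \ref{Technical}.

\section{Notation and Definitions}\label{Notation}

The closed Euclidean ball with center $a$ and radius $r$ is written $\B(a,r)$. A data set
$X$ is an indexed family of $n$ points of $\R^d$, so that several points may share a
location. A clustering is a partition of $X$ into $k$ nonempty clusters. For a set $S$ of
points with mean $\bar S$, let $\Phi(S)=\sum_{x\in S}\|x-\bar S\|^2$. The distortion of a
clustering is the sum of $\Phi$ over its clusters. The cost of inserting a further point
$x$ into $S$ is
\[
h(x,S)=\Phi(S\cup\{x\})-\Phi(S)=\frac{|S|}{|S|+1}\,\|x-\bar S\|^2,
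\]
with $h(x,\emptyset)=0$. Hence the transfer of $x$ from its cluster $A$ to a cluster $B$
is improving, that is, strictly lowers the distortion, if and only if
$h(x,B)<h(x,A\setminus\{x\})$. An \emph{execution} of Hartigan's method is a sequence of
improving transfers that cannot be extended. Two measures of its running time are
considered:
\begin{align*}
\Tmax(X,k)&=\max_{\mathcal C}\ \max\,\{\text{length of an execution starting from }\mathcal C\},\\
\Tall(X,k)&=\max_{\mathcal C}\ \min\,\{\text{length of an execution starting from }\mathcal C\},
\end{align*}
where $\mathcal C$ ranges over the clusterings of $X$. The bound \eqref{known} concerns
$\Tmax$. A lower bound on the smaller quantity $\Tall$ applies to all pivoting rules at
once.

The following notion is the counterpart, for Hartigan's method, of the distance to the
boundary of a Voronoi cell.

\begin{Def}[Margin]\label{margin}
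The margin of a point $x$ of a cluster $A$ towards another cluster $B$ is
$\sqrt{h(x,B)}-\sqrt{h(x,A\setminus\{x\})}$.
\end{Def}

If every data point is displaced by at most $\zeta$, then so is every mean, and each of the
two square roots changes by at most $2\zeta$. Consequently,
\begin{equation}\label{persist}
\text{a margin larger than $4\zeta$ stays positive under displacements of size at most $\zeta$.}
\end{equation}

Points with a margin do not move. The behavior of the other points will be described by a
game.

\begin{Def}[Token game]\label{game}
A token game consists of a finite set of cells and of a finite rooted tree whose vertices
are called tokens. Two tokens are related if one is the parent of the other. Each token $v$
has an ordered list of at most four cells, and $\rk_v(R)\in\{1,2,3,4\}$ denotes the rank of
$R$ in this list. Each token other than the root is either a follower, with $\kappa_v=-5$,
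or an avoider, with $\kappa_v=5$.

A position places every token in a cell of its list. It is admissible if any two tokens in
the same cell are related. The price of a cell $R$ for $v$ is $\rk_v(R)+\kappa_v$ if the
parent of $v$ is in $R$, and $\rk_v(R)$ otherwise. A move takes one token to a cell of its
list with a strictly lower price, the positions before and after being admissible.
\end{Def}

Thus a follower ranks the cell of its parent first and an avoider ranks it last, provided
that this cell is in its list. A token ignores its children, and is blocked by unrelated
tokens. Two cells of a list never have the same price. Since a tree has no triangle, a
cell holds at most two tokens in an admissible position.

\medskip
\textbf{Example 1} (Doubling chain). Let $L\ge2$, and take cells $A_i,B_i$ and tokens $v_i$,
for $1\le i\le L$. The root $v_1$ has the list $(B_1,A_1)$. For $i\ge2$, the token $v_i$ is
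a follower with parent $v_{i-1}$ and list $(B_i,A_i,B_{i-1},A_{i-1})$. Every position is
admissible.

Suppose that $v_{i-1}$ is in one of the cells $A_{i-1},B_{i-1}$, that $v_i$ is in the other
one, and that $v_j$ is in $B_{j-1}$ for all $j>i$. Define a sequence of moves $\Pi_i$ as
follows, with $\Pi_{L+1}$ empty: move $v_i$ to $A_i$, play $\Pi_{i+1}$, move $v_i$ to $B_i$,
play $\Pi_{i+1}$, and move $v_i$ to the cell of its parent. By downward induction on $i$,
these moves are legal, they bring each $v_j$ with $j>i$ back to $B_{j-1}$, and there are
$3(2^{L-i+1}-1)$ of them. Start with $v_1$ in $A_1$ and $v_j$ in $B_{j-1}$ for $j\ge2$.
Playing $\Pi_2$, moving $v_1$ to $B_1$ and playing $\Pi_2$ again takes
$3\cdot2^L-5\ge2^L$ moves.
\medskip

To represent a game by data, each token $v$ is given a point $x_v$, and each cell $R$ is
given a set $F_R$ of $M$ further points, called its \emph{core}. The cores are disjoint. A
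position corresponds to the clusters $F_R\cup\{x_v : v\text{ is in }R\}$. For $\eps>0$, set
\[
\eps_v=\eps\,100^{-\operatorname{depth}(v)},\qquad \eps_*=\min_v\eps_v ,
\]
the root having depth $0$. Once a number $\lambda_v$ has been chosen for the root, the
equations
\begin{equation}\label{levels}
\lambda_u+\lambda_v=\|x_u-x_v\|^2-(M+2)\kappa_v\eps_v\qquad(u\text{ the parent of }v)
\end{equation}
determine a number $\lambda_v$ for every token. This is where the tree structure matters:
the system \eqref{levels} has a solution wherever the noise has put the points $x_v$.

Both main results rest on the next proposition.

\begin{prop}\label{realization}
Assume that $M\ge10^4$, that \eqref{levels} holds, and that for every token $v$ and every
cell $R$ in its list,
\begin{equation}\label{tuning}
\left|h(x_v,F_R)-\lambda_v-\eps_v\rk_v(R)\right|\le\eps_*/100 .
\end{equation}
\begin{itemize}
\item[$i)$] A transfer of a token between two admissible positions is improving if and only
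if it is a move of the game. It then lowers the distortion by at most $14\eps$.
\item[$ii)$] Assume moreover that $\|x_u-x_v\|^2-\lambda_u-\lambda_v\ge100M\eps$ for all
distinct unrelated tokens $u,v$ whose lists intersect. Then no transfer from an admissible
position to an inadmissible position is improving.
\end{itemize}
\end{prop}

Note that \eqref{tuning} involves a core only through its mean, and that it imposes one
condition on this mean for each token that may enter the cell.

\section{Results}\label{Results}

\subsection{Lower bound for every pivoting rule}

\begin{thm}\label{main}
Fix $d\ge69$. For every large enough $n$ and every $0<\sigma\le n^{-2}$, there exist points
$y_1,\dots,y_n$ of $[0,1]^d$ and an integer $k=\Theta(n^{4/11})$ with the following
property. If $X$ is obtained by adding independent $\mathcal N(0,\sigma^2I_d)$ vectors to
the $y_i$, then, with probability tending to $1$ as $n\to\infty$,
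\[
\Tall(X,k)\ge2^{\,n^{1/11}/2}.
\]
Moreover, the initial clustering that witnesses this bound can be chosen so that every point
is strictly closer to the mean of its own cluster than to any other mean.
\end{thm}

For $\sigma=n^{-2}$, any polynomial in $n$, $k$, $d$ and $1/\sigma$ is bounded by a
polynomial in $n$. Theorem \ref{main} therefore refutes the conjecture. It covers cyclic
sweeps through the data, steepest descent, randomized rules, and every other way of
performing improving transfers until none is left. The constants $69$ and $1/11$ have not
been optimized.

The last assertion says that the initial clustering is a Voronoi partition satisfying the
centroid condition. It can thus be specified by initial centers, and running Lloyd's method
beforehand leaves it unchanged.

The scope of the result is that of the upper bounds in \cite{AMR,MvR}. In particular, the
initial clustering may depend on the perturbed data, and the method is run in exact
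arithmetic until a local optimum is reached. Nothing is claimed about random
initializations, or about variants that ignore very small improvements.

\subsection{Gaussian sample example}

For the quantity $\Tmax$, neither an adversarial input nor a small noise level is required.

\begin{thm}\label{gaussian}
Fix $d\ge2$, and let $X$ consist of $n$ independent standard Gaussian vectors of $\R^d$. If
$5\le k\le n^{1/(4d)}$, then, with probability tending to $1$ as $n\to\infty$,
\[
\Tmax(X,k)\ge2^{\,k/2-1}.
\]
\end{thm}

Hartigan's method is invariant under translations and dilations. Theorem \ref{gaussian} is
thus a smoothed lower bound for every $\sigma>0$, obtained by choosing all the $y_i$
equal. Fix $d\ge2$, and let $1/\sigma\ge1$ be polynomially bounded in $n$. By
\eqref{known}, the largest possible value of $\mathbb E\,\Tmax$ is polynomial for
$k=O(\log n/\log\log n)$. By Theorem \ref{gaussian}, it is superpolynomial when
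$k/\log n\to\infty$ and $k\le n^{1/(4d)}$, and in this range it lies between
$2^{\Omega(k)}$ and $2^{O(k\log k)}$. The case $d=1$, and the case of bounded $k$ with
growing $d$, are not decided by these results.

\section{Proofs}\label{Proofs}

From now on the dimension $d$ is fixed, and implicit constants may depend on it.

\subsection{Proof of Proposition \ref{realization}}

The centroid condition gives an exact expression for the distortion of a cell.

\begin{lem}\label{identity}
Let $F$ be a set of $M$ points, and let $S$ be a set of further points. Then
\[
\Phi(F\cup S)=\Phi(F)+\sum_{x\in S}h(x,F)+\frac1{M+|S|}\sum_{\{x,y\}\subset S}\Delta(x,y),
\]
where the last sum is over unordered pairs, and $\Delta(x,y)=\|x-y\|^2-h(x,F)-h(y,F)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{identity}]
Take $\bar F$ as the origin, and write $s=|S|$, $P=\sum_{x\in S}\|x\|^2$ and
$D=\sum_{\{x,y\}\subset S}\|x-y\|^2$. Since $\|\sum_{x\in S}x\|^2=sP-D$,
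\[
\Phi(F\cup S)-\Phi(F)=P-\frac{sP-D}{M+s}=\frac{MP+D}{M+s}.
\]
With $H=\sum_{x\in S}h(x,F)$, one has $MP=(M+1)H$ and $\sum\Delta(x,y)=D-(s-1)H$. The
identity follows.
\end{proof}

Apply the lemma with $F=F_R$. Let $u$ be the parent of $v$, and let $R$ be in both lists. As
$\eps_u=100\eps_v$, \eqref{levels} and \eqref{tuning} yield
\begin{equation}\label{coupling}
\left|\frac{\Delta(x_u,x_v)}{M+2}-\kappa_v\eps_v\right|\le\frac{405\,\eps_v}{M+2}\le\frac{\eps_v}{20}.
\end{equation}

Consider the insertion of a token $v$ into a cell $R$ of its list, and let $S$ be the set of
the points of the other tokens in $R$. If the result is admissible, then $S$ is empty, or
consists of the parent of $v$, or consists of one child of $v$. In the last two cases,
$h(x_v,F_R\cup S)$ is the sum of $h(x_v,F_R)$ and of one term $\Delta/(M+2)$. For a child,
this term is at most $5.05\,\eps_v/100$ in absolute value, by \eqref{coupling}. In all three
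cases,
\begin{equation}\label{price}
\left|h(x_v,F_R\cup S)-\lambda_v-\eps_v\cdot(\text{price of $R$ for $v$})\right|\le\eps_v/10 .
\end{equation}
This applies both to the cell that $v$ leaves and to the cell that it enters. Their prices
are distinct integers in $[-4,9]$, which proves $i)$.

Now suppose that the result of the insertion is inadmissible. Then $|S|\le2$, the tokens of
$S$ are related to each other, and $v$ is unrelated to one of them. Express
$\Phi(F_R\cup S\cup\{x_v\})-\Phi(F_R\cup S)$ by Lemma \ref{identity}. Each unrelated pair
contributes at least $(100M-9)\eps/(M+3)\ge90\eps$. Related pairs give at most three terms,
each smaller than $\eps$ in absolute value by \eqref{coupling}. Finally,
$h(x_v,F_R)\ge\lambda_v$. Hence the insertion costs at least $\lambda_v+87\eps$, whereas
\eqref{price} bounds the cost of $v$ in its current cell by $\lambda_v+10\eps$. This proves
$ii)$.

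\subsection{Proof of Theorem \ref{main}}

The proof combines four intermediate results, which are proved in Section \ref{Technical}.
The first provides a game in which, contrary to Example 1, no shortcut is possible.

\begin{prop}\label{counter}
For every $L\ge1$ there is a token game $\mathcal G_L$, with $10L$ cells, at most $12L$
tokens and depth at most $3L+5$, in which each cell belongs to at most four lists, and which
has an admissible position from which every maximal sequence of moves has length
$12\cdot2^L-16$.
\end{prop}

The second places this game in a space whose dimension does not depend on $L$.

\begin{lem}\label{embedding}
There is an absolute constant $0<\eta\le1/100$ such that, for all $L,M\ge1$, the tokens $v$
and the cells $R$ of $\mathcal G_L$ can be given points $p_v,q_R\in\R^{67}$, of norm at most
$2+L/10$, with the following properties.
\begin{itemize}
\item[$i)$] If $R$ is in the list of $v$, then $\|p_v-q_R\|^2=1+1/M$. Otherwise,
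$\|p_v-q_R\|^2\ge1+2\eta$.
\item[$ii)$] If $u$ and $v$ are related, then $\|p_u-p_v\|^2=2$. If they are distinct and
unrelated, and their lists intersect, then $\|p_u-p_v\|^2=2+2\eta$.
\item[$iii)$] If $R\ne R'$, then $\|q_R-q_{R'}\|^2\ge4\eta$.
\end{itemize}
\end{lem}

\subsubsection{The reference configuration}

Set
\[
L=\lfloor(n/50)^{1/11}\rfloor,\quad m=L^3,\quad W=L^7,\quad M=L^8,\quad
\tau=L^{-9},\quad\eps=L^{-28}.
\]
Regard $\R^{67}$ as a subspace of $\R^d$. Let $\omega_1,\dots,\omega_{4m}$ be the successive
vertices of a regular polygon inscribed in the unit circle of a plane orthogonal to this
subspace. A pair $(R,\omega_j)$ is called a \emph{site} of the cell $R$. The reference
configuration consists of
\begin{itemize}
\item one point at $p_v$ for each token $v$;
\item $M-4m$ \emph{ballast points} at $q_R$ for each cell $R$;
\item two \emph{twins} at $q_R+\omega$ and $W$ \emph{anchors} at $q_R+(2+1/W)\omega$, for
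each site $(R,\omega)$;
\item a \emph{reserve} of points at $10\omega_1$, which brings the total number to $n$.
\end{itemize}
The first three items account for $(40+o(1))L^{11}$ points, so the reserve has at least $M$
points when $n$ is large.

For each cell $R$, a vector $\xi^R\in\{-1,1\}^m$ selects half of the sites of $R$. If
$\xi_j^R=1$ the directions $\pm\omega_j$ are selected, and if $\xi^R_j=-1$ the directions
$\pm\omega_{j+m}$ are selected. The core $F_R$ is made of the ballast points of $R$ and of
the twins of its selected sites. It has $M$ points, and in the reference configuration its
mean is $q_R$, whatever $\xi^R$.

The anchors of each site form a cluster, called the \emph{depot} of the site. This cluster
also contains the two twins if the site is not selected. The reserve is one more cluster.
The vectors $\xi^R$ and a position of $\mathcal G_L$ thus define a clustering with
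$k=10L(4m+1)+1=\Theta(n^{4/11})$ clusters. The third intermediate result states that all
these clusterings satisfy a margin condition away from the tokens.

\begin{lem}\label{margins}
For large $L$, the following holds in the reference configuration, for all $(\xi^R)$ and
every position. Each point that is not a token has margin at least $1/(4W)$ towards every
other cluster. Each token has margin at least $1/(4W)$ towards every cluster that is not a
cell of its list.
\end{lem}

\subsubsection{Cancellation of the noise}

The map $x\mapsto x/L+(1/2,\dots,1/2)$ sends $\B(0,L/2)$ into $[0,1]^d$. It is therefore
enough to find an input in $\B(0,L/2)$ for the noise level $\sigma'=L\sigma\le L^{-20}$.

The input is first chosen at random, by adding to each twin of the reference configuration an
independent $\mathcal N(0,(\tau^2-\sigma'^2)I_d)$ vector. Noise of level $\sigma'$ is then
added to all points. The total displacement of a twin has law $\mathcal N(0,\tau^2I_d)$. Let
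$\mathcal E$ be the event that all the vectors added at the first step have norm at most
$L\tau$, and all those added at the second step have norm at most $L\sigma'$. It has
probability $1-o(1)$. On $\mathcal E$ the input lies in $\B(0,L/2)$, and no point is displaced
by more than $2L^{-8}$ in total.

Let $x_v$ be the perturbed point of the token $v$. Suppose that the tokens and the ballast
points are displaced by at most $L\sigma'$. Put $\lambda_v=1$ at the root and solve
\eqref{levels}. Each right-hand side equals $2+O(L\sigma'+M\eps)$ by Lemma \ref{embedding},
and the tree has depth $O(L)$. Hence, for every $v$,
\begin{equation}\label{lambda}
\lambda_v=1+O(L^{-18}).
\end{equation}

Fix a cell $R$, and let $V_R$ be the set of the at most four tokens having $R$ in their list.
By Lemma \ref{embedding}, the vectors $x_v-q_R$, $v\in V_R$, have squared norms
$1+1/M+O(L^{-19})$, and their scalar products are at most $\eta+o(1)$ in absolute value. The
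map $z\mapsto(\|x_v-z\|^2)_{v\in V_R}$ therefore has, at $q_R$, a surjective differential
whose singular values are at least $1$, and its second derivative is constant. Apply the
inverse function theorem in the affine span of $q_R$ and the $x_v$, $v\in V_R$. In view of
\eqref{lambda}, it provides a point $z_R$, depending measurably on the token points, such that
\begin{equation}\label{target}
\|z_R-q_R\|=O(L^{-18}),\qquad
\frac M{M+1}\|x_v-z_R\|^2=\lambda_v+\eps_v\rk_v(R)\quad\text{for all }v\in V_R.
\end{equation}
If $V_R$ is empty, take $z_R=q_R$. It remains to bring the mean of the core very close to
$z_R$. This is the purpose of the last intermediate result.

\begin{lem}\label{signedsums}
Let $Z_1,\dots,Z_m$ be independent standard Gaussian vectors of $\R^d$, and let
$\|t\|\le\frac14\log m$. With probability $1-O(m^{-1/2}\log^3m)$, uniformly in $t$, there
exists $\xi\in\{-1,1\}^m$ such that
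\[
\Big\|\frac1{\sqrt m}\sum_{j=1}^m\xi_jZ_j-t\Big\|\le2^{-m/(2d)}.
\]
\end{lem}

Let $U_j$ be the sum of the displacements of the four twins of the sites $(R,\pm\omega_j)$,
and let $U'_j$ be the same sum for the sites $(R,\pm\omega_{j+m})$. Let $\beta$ be the sum of
the displacements of the ballast points of $R$. The vectors
\[
Z_j=\frac{U_j-U_j'}{2\sqrt2\,\tau}\quad(1\le j\le m),\qquad
G=\frac1{\sqrt m}\sum_{j=1}^m\frac{U_j+U'_j}{2\sqrt2\,\tau}
\]
are independent standard Gaussian vectors, independent of $\beta$ and of the token points.
Furthermore,
\[
\bar F_R-z_R=\frac{\tau\sqrt{2m}}M\Big(\frac1{\sqrt m}\sum_{j=1}^m\xi_j^RZ_j-t\Big),
\qquad\text{where}\quad t=\frac{M(z_R-q_R)-\beta}{\tau\sqrt{2m}}-G .
\]
The first term of $t$ is $O(ML^{-18}/\tau)=O(1/L)$. Hence $\|t\|\le\frac14\log m$, except with
probability $\exp(-\Omega(\log^2L))$. Apply Lemma \ref{signedsums} conditionally on $G$,
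$\beta$ and the token points, and take a union bound over the $10L$ cells. Since
$Lm^{-1/2}\log^3m\to0$, with probability $1-o(1)$ the event $\mathcal E$ holds and the $\xi^R$
can be chosen so that $\|\bar F_R-z_R\|\le2^{-L^3/(2d)}$ for every $R$. As
$\eps_*\ge L^{-28}100^{-3L-5}$, \eqref{target} then implies \eqref{tuning} for large $L$.

\subsubsection{Conclusion}

Work on the event just described, and consider the clustering given by the chosen $\xi^R$ and
by an admissible position. For large $L$ one has $8L^{-8}<1/(4W)$. By Lemma \ref{margins} and
\eqref{persist}, an improving transfer can only take a token to a cell of its list. By Lemma
\ref{embedding} and \eqref{lambda}, distinct unrelated tokens with intersecting lists satisfy
\[
\|x_u-x_v\|^2-\lambda_u-\lambda_v=2\eta+o(1)\ge100M\eps .
\]
Both parts of Proposition \ref{realization} thus apply, and the improving transfers are exactly
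the moves of $\mathcal G_L$. From the position of Proposition \ref{counter}, every execution
has length $12\cdot2^L-16$, which exceeds $2^{n^{1/11}/2}$ for large $n$.

To check the last assertion of the theorem, let $x$ belong to the cluster $A$, and let $B$ be
another cluster. Then
\[
\|x-\bar A\|^2\le h(x,A\setminus\{x\}),\qquad \|x-\bar B\|^2=(1+1/|B|)\,h(x,B).
\]
So $\|x-\bar A\|<\|x-\bar B\|$ whenever $x$ has a positive margin towards $B$. In the remaining
case, $x$ is a token and $B$ is a cell of its list. Then $h(x,B)=1+o(1)$, $|B|\le M+2$ and
$h(x,A\setminus\{x\})\le h(x,B)+14\eps$. The same inequality follows, since $\eps=o(1/M)$.

All of this holds with probability $1-o(1)$ over the random input and the noise together. By
Fubini's theorem, there is a fixed input in $\B(0,L/2)$ for which it holds with probability
$1-o(1)$ over the noise alone. This proves Theorem \ref{main}.

\subsection{Proof of Theorem \ref{gaussian}}

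The game of Example 1 is used, with
\[
L=\lfloor(k-1)/2\rfloor,\qquad M=m=\lceil n^{3/(4d)}\rceil,\qquad r=m^{-1/2},\qquad
\eps=r^2/M .
\]
Note that $2\le L\le m^{1/3}$. Fix a unit vector $e$. Among the first $\lfloor n/2\rfloor$
sample points, the number of those in either of the balls $\B(\pm re,r/(100L))$ is binomial,
with mean $\Omega(n(r/L)^d)=\Omega(n^{3/8})$. Since $L\le n^{1/8}$, with probability $1-o(1)$
the token points $x_{v_1},\dots,x_{v_L}$ can be taken among these sample points, alternately in
the two balls. Then
\[
\left|\|x_{v_i}-x_{v_{i+1}}\|^2-4r^2\right|\le0.09\,r^2/L .
\]
Put $\lambda_{v_1}=2r^2$ and solve \eqref{levels}. As
$\sum_{i\ge2}5(M+2)\eps_{v_i}\le0.06\,r^2$ for large $n$, every token satisfies
$|\lambda_v-2r^2|\le0.15\,r^2$.

A cell $R$ is in the list of one token, or of two consecutive tokens. For such a token $v$, the
equation
\[
\frac M{M+1}\|x_v-z\|^2=\lambda_v+\eps_v\rk_v(R)
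\]
describes a sphere with center $x_v$ and squared radius in $[1.8\,r^2,2.2\,r^2]$. Consecutive
token points are at a distance in $[1.98\,r,2.02\,r]$. Since $d\ge2$, the spheres attached to
$R$ have a common point $z_R$, and $\|z_R\|\le3r$.

From the second half of the sample, allot $m$ pairs of points $(X_j,X'_j)$ to each cell. This
requires $4Lm=O(\sqrt n)$ points. The core $F_R$ contains $X_j$ if $\xi_j=1$, and $X'_j$ if
$\xi_j=-1$. Its mean is
\[
\bar F_R=\frac1{\sqrt{2m}}\Big(G+\frac1{\sqrt m}\sum_{j=1}^m\xi_jZ_j\Big),\qquad
Z_j=\frac{X_j-X_j'}{\sqrt2},\quad G=\frac1{\sqrt{2m}}\sum_{j=1}^m(X_j+X'_j),
\]
and $G,Z_1,\dots,Z_m$ are independent standard Gaussian vectors, independent of the tokens. The
vector $t=\sqrt{2m}\,z_R-G$ has norm at most $\frac14\log m$, except with probability
$\exp(-\Omega(\log^2m))$. Apply Lemma \ref{signedsums} conditionally on $t$, and take a union
bound over the $2L\le2m^{1/3}$ cells. With probability $1-o(1)$, all the cores can be chosen
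with $\|\bar F_R-z_R\|\le2^{-m/(2d)}$. Since $\eps_*\ge m^{-2}100^{-L}$, condition
\eqref{tuning} holds for large $n$.

Split the unused points arbitrarily into $k-2L\ge1$ further clusters. By Proposition
\ref{realization} $i)$, the moves of Example 1 are improving transfers. They form the beginning
of an execution, whose length is at least $2^L\ge2^{k/2-1}$.

\section{Technical results}\label{Technical}

\subsection{Proof of Proposition \ref{counter}}

The game has $L$ levels. Each level has ten cells, numbered $0,\dots,9$, and twelve tokens
$s_1,\dots,s_8,c,f,a,b$. At level $1$, the tokens $c,f,a,b$ are omitted. A prime refers to the
level just below the one under consideration. The token $f$ of the level just above is called
the \emph{driver} of the level. Level $L$ has no driver, and its token $s_1$ is the root.
\begin{center}
\begin{tabular}{llll}
token & parent & type & list\\ \hline
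$s_1$ & the driver & follower & $(1,0)$\\
$s_j$, $j=2,6$ & $s_{j-1}$ & avoider & $(j-1,j)$\\
$s_j$, $j=3,4,5,7,8$ & $s_{j-1}$ & follower & $(j,j-1)$\\
$c$ & $s_1$ & follower & $(0,4,9,1)$\\
$f$ & $c$ & follower & $(0',0,9)$\\
$a$ & $s_8'$ & avoider & $(8',2,3)$\\
$b$ & $s_8'$ & follower & $(6,7,8')$
\end{tabular}
\end{center}
The tokens $a$ and $b$ are leaves, and the parent relation defines a tree of depth at most
$3L+5$. The cell $0$ belongs to at most four lists, and every other cell to at most three.

The design follows the request and acknowledgment principle of asynchronous circuits. The
$s_j$ pass on each change of the driver. While they do so, $c$ moves twice and draws $f$ out
of the cell $0'$ and back, which restarts the lower level twice. The tokens $a$ and $b$ hold up
the $s_j$ until the lower level has finished.

A level is said to be \emph{off} or \emph{on} when its tokens are placed as follows and all
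lower levels are on.
\begin{center}
\begin{tabular}{l|cccccccc|cccc}
 & $s_1$&$s_2$&$s_3$&$s_4$&$s_5$&$s_6$&$s_7$&$s_8$&$c$&$f$&$a$&$b$\\ \hline
off & 1&2&2&4&4&5&7&7&1&$0'$&3&$8'$\\
on  & 0&1&3&3&5&6&6&8&4&$0'$&2&$8'$
\end{tabular}
\end{center}
Suppose that a level is on with its driver in the cell $0$, or off with no driver in this cell.
Then each of its tokens is in its cheapest cell, with two exceptions. In the first case, $c$
prefers $0$ and is blocked by the driver. In the second case, $a$ prefers $2$ and is blocked by
$s_3$. By induction, no token of this level or of a lower one can move.

\begin{lem}\label{switch}
Suppose that level $i$ is off with its driver in the cell $0$, or on with no driver in this
cell. Suppose that the tokens of the higher levels stay where they are, and that the cell $8$
of level $i$ holds at most one of them. Then every maximal sequence of moves of the tokens of
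the levels $1,\dots,i$ switches level $i$ to its other state, and has length
$N_i=12\cdot2^i-16$. In such a sequence the token $s_8$ of level $i$ moves exactly once, and
this is the last move.
\end{lem}

\begin{proof}[Proof of Lemma \ref{switch}]
Initially $s_1$ prefers its other cell. For $j\ge2$, the token $s_j$ prefers its other cell
exactly when $s_{j-1}$ has moved and $s_j$ has not. So the $s_j$ move at most once each, in
increasing order of $j$. A token of a higher level in the cell $8$ is a child of $s_8$, and does
not block it. At level $1$ nothing else can block the $s_j$, which settles the case $i=1$.

Let $i\ge2$. Three observations hold throughout.
\begin{itemize}
\item The token $s_3$ is always in $2$ or $3$, so $a$ never moves directly between these two
cells. In the same way, $s_7$ prevents $b$ from moving directly between $6$ and $7$.
\item The tokens $a$ and $b$ exclude each other from $8'$. After $s_8'$ has left $8'$, first $b$
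leaves it and then $a$ enters it. After $s'_8$ has entered $8'$, first $a$ leaves it and then
$b$ enters it. These two tokens make no other moves.
\item As long as $f$, $a$ and $b$ do not move, the induction hypothesis applies to the lower
level, and the other tokens of level $i$ have no influence on it.
\end{itemize}
Write $v\to R$ for a move of $v$ to $R$. Write $\mathrm{OFF}'$ and $\mathrm{ON}'$ for complete
switches of the lower level, which end with the move of $s'_8$. The notation
$[\,\cdots\,]\,\|\,[\,\cdots\,]$ stands for two sequences that may be interleaved, and that are
both completed before the next line begins.

\emph{From off to on.} The driver is in $0$. The possible sequences are
\begin{align*}
&s_1\to0,\quad c\to9,\\
&[\,s_2\to1\,]\ \|\ [\,f\to9,\ \mathrm{OFF}',\ b\to6,\ a\to8'\,],\\
&s_3\to3,\quad s_4\to3,\quad s_5\to5,\quad c\to4,\\
&f\to0',\quad\mathrm{ON}',\quad a\to2,\quad b\to8',\\
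&s_6\to6,\quad s_7\to6,\quad s_8\to8 .
\end{align*}
Each of these moves lowers the price, and enters a cell that is empty or holds a single related
token. No other move is ever available, for the following reasons.
\begin{itemize}
\item The token $s_2$ is kept out of $1$ until $c$ has left it, $s_3$ is kept out of $3$ until
$a$ has left it, and $s_6$ is kept out of $6$ until $b$ has left it.
\item The token $c$ stays in $1$ as long as its parent does. It is kept out of $0$ by the
driver, and out of $4$ until $s_5$ has left it. So it is in $9$ during $\mathrm{OFF}'$ and in
$4$ during $\mathrm{ON}'$.
\item The token $f$ is kept out of $0$ by the driver. It prefers $9$ to $0'$ exactly when $c$ is
in $9$.
\item When $b$ leaves $8'$, the cell $7$ is held by $s_7$. When $a$ leaves $8'$, the cell $3$ is
held by $s_3$.
\end{itemize}

\emph{From on to off.} There is no driver in $0$. The possible sequences are
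\begin{align*}
&[\,s_1\to1\,]\ \|\ [\,c\to0\,],\\
&f\to0,\quad\mathrm{OFF}',\quad b\to7,\quad a\to8',\quad s_2\to2,\\
&[\,s_3\to2,\ s_4\to4,\ s_5\to4,\ s_6\to5\,]\ \|\
 [\,c\to1,\ f\to0',\ \mathrm{ON}',\ a\to3,\ b\to8'\,],\\
&s_7\to7,\quad s_8\to7,
\end{align*}
with the restriction that $a\to3$ comes after $s_4\to4$. Again each of these moves is legal,
and no other move is available.
\begin{itemize}
\item The token $s_2$ is kept out of $2$ until $a$ has left it, and $s_7$ is kept out of $7$
until $b$ has left it.
\item The only cells that $c$ may prefer to $4$ are $0$ and $1$, and the only one that it may
prefer to $0$ is $1$. It is kept out of $1$ until $s_2$ has left it. So it is in $0$ during
$\mathrm{OFF}'$, and in $1$ with its parent during $\mathrm{ON}'$.
\item The token $f$ prefers $0$ to $0'$ exactly when $c$ is in $0$, and it is kept out of $0$
until $s_1$ has left it. The cell $9$ is the most expensive one for $f$ throughout.
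\item When $b$ leaves $8'$, the cell $6$ is held by $s_7$. When $a$ is to leave $8'$, the cell
$2$ is held by $s_2$, and the cell $3$ becomes free with the move of $s_4$.
\end{itemize}

In both cases the other state is reached, no further move is possible, and the last move is the
only move of $s_8$. The tokens of level $i$ make $16$ moves, so $N_i=2N_{i-1}+16$. As $N_1=8$,
the lemma follows.
\end{proof}

Level $L$ has no driver. Starting with this level on, Lemma \ref{switch} gives Proposition
\ref{counter}.

\subsection{Proof of Lemma \ref{embedding}}

Extend $\mathcal G_L$ periodically, with all $22$ objects (tokens and cells) at each level
$i\in\mathbb Z$. It is enough to embed this larger structure and to keep the objects of
$\mathcal G_L$. Say that a token is \emph{linked} to the cells of its list, and to the other
tokens whose lists intersect its own. Related tokens are linked, and the levels of two linked
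objects differ by at most $1$.

The \emph{class} of an object consists of its name and of its level modulo $3$. There are $66$
classes. Two classes are called linked if they contain linked objects. Such classes are
distinct, and they determine the difference $\ell\in\{-1,0,1\}$ between the levels of the
linked objects, as well as the nature of the link. Define a symmetric matrix $\Gamma$ indexed by
the classes. Its diagonal entries are $1$ for tokens and $2\eta+1/M$ for cells. For two linked
classes its entry is $g+\eta\ell^2/2$, where
\[
g=\begin{cases}
\eta&\text{for a token and a cell},\\
0&\text{for related tokens},\\
-\eta&\text{for unrelated tokens}.
\end{cases}
\]
All other entries vanish. When $\Gamma$ is normalized to have unit diagonal, its off-diagonal
entries are $O(\sqrt\eta)$, uniformly in $M$. For a small enough absolute constant
$\eta\le1/100$, it is therefore positive definite, and it is the Gram matrix of $66$ vectors of
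$\R^{66}$. An object of level $i$ is placed at the vector of its class, completed by a last
coordinate equal to $i\sqrt\eta$. The bound on the norms is immediate.

For two linked objects, the last coordinate contributes $\eta\ell^2$ to the squared distance,
which cancels the effect of the term $\eta\ell^2/2$ of $\Gamma$. The squared distance is thus
the sum of the two diagonal entries minus $2g$. This gives $ii)$ and the equality in $i)$.

Consider a token and a cell that are not linked. If their classes are not linked, their squared
distance is at least $1+2\eta$. If their classes are linked, their levels differ by at least
$2$, and their squared distance is at least $1+(4-1)\eta$. This completes the proof of $i)$.
Finally, the squared distance between two distinct cells is at least $4\eta$ if their classes
differ, and at least $9\eta$ otherwise.

\subsection{Proof of Lemma \ref{margins}}

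Give each cluster a nominal center: $q_R$ for the cell $R$, $q_R+2\omega$ for the depot of
$(R,\omega)$, and $10\omega_1$ for the reserve. Let $C$ be a cluster, or a cluster deprived of
one point, with nominal center $z$. A core has mean $q_R$, and a cell holds at most four tokens,
all within distance $2$ of $q_R$. Hence, for every $x$,
\begin{equation}\label{nominal}
\sqrt{h(x,C)}=(1+O(\theta))\|x-z\|+O(\theta),
\end{equation}
where $\theta=1/W$ for a depot and $\theta=1/M$ otherwise. Recall that $m^2=o(W)$ and $W=o(M)$,
and note that $\|\omega-\omega'\|\ge1/m$ for distinct directions.

\emph{Ballast points, anchors and reserve.} Such a point is within $1/W$ of the nominal center of
its cluster. For large $L$, distinct nominal centers are at least $1/m$ apart. By
\eqref{nominal}, all the margins of the point are at least $1/(2m)$.

\emph{Tokens.} A token is at distance $1+O(1/M)$ from the nominal center of its cell. By Lemma
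\ref{embedding}, it is at distance at least $\sqrt{1+2\eta}$ from the nominal center of every
cluster that is not a cell of its list. The corresponding margins are at least $\eta/2$.

\emph{Twins.} Let $x=q_R+\omega$ be a twin. By \eqref{nominal}, its insertion cost in the cell $R$
is $1+O(1/M)$. Let $A$ be the set of the anchors of its site, and let $x'$ be the other twin. The
means of $A$ and of $A\cup\{x'\}$ are at distances $1+1/W$ and $1$ from $x$, respectively. Thus
\[
h(x,A)=1+\frac1W,\qquad h(x,A\cup\{x'\})=1-\frac1{W+2}.
\]
If the site is selected, the first equality shows that $x$ has margin $(1+o(1))/(2W)$ towards its
depot. If it is not, the second one shows that $x$ has margin $(1+o(1))/(2W)$ towards the cell
$R$. For the remaining clusters, observe that
\begin{align*}
\|x-q_{R'}\|^2&=1+\|q_R-q_{R'}\|^2,\\
\|x-q_{R'}-2\omega'\|^2&=1+\|q_R-q_{R'}\|^2+2\|\omega-\omega'\|^2 ,
\end{align*}
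and that $\|x-10\omega_1\|\ge9$. So, for large $L$, every other nominal center is at squared
distance at least $1+2/m^2$ from $x$. By \eqref{nominal}, the corresponding margins are at least
$1/(4m^2)$.

For large $L$, all these bounds exceed $1/(4W)$.

\subsection{Proof of Lemma \ref{signedsums}}

We may assume that $m$ is large. Write $S_\xi=m^{-1/2}\sum_j\xi_jZ_j$ and $r=\frac12\log m$. The
ball $K=\B(t,2^{-m/(2d)})$ is contained in $\B(0,r)$. Each $S_\xi$ is a standard Gaussian vector,
so $p=\mathbb P(S_\xi\in K)$ does not depend on $\xi$, and $p=\Omega(2^{-m/2}e^{-r^2/2})$. Let
$N$ be the number of vectors $\xi$ such that $S_\xi\in K$. Then $\mathbb EN^2/(\mathbb EN)^2$ is
the average, over all pairs $(\xi,\xi')$, of
\[
Q(\xi,\xi')=p^{-2}\,\mathbb P(S_\xi\in K,\ S_{\xi'}\in K).
\]

Let $\rho=\langle\xi,\xi'\rangle/m$. If $|\rho|<1$, the joint density of $(S_\xi,S_{\xi'})$ at a
point $(x,y)$ of $K\times K$, divided by the product of the marginal densities, is
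\[
(1-\rho^2)^{-d/2}\exp\left(\frac{2\rho\langle x,y\rangle-\rho^2(\|x\|^2+\|y\|^2)}{2(1-\rho^2)}\right)
\le(1-\rho^2)^{-d/2}e^{|\rho|r^2},
\]
because the numerator is at most $2r^2|\rho|(1-|\rho|)$. The same bound holds for $Q(\xi,\xi')$.
Three ranges of $\rho$ are distinguished.
\begin{itemize}
\item If $|\rho|\le m^{-1/2}\log m$, then $Q\le1+O(m^{-1/2}\log^3m)$.
\item If $m^{-1/2}\log m<|\rho|<1$, then $1-\rho^2\ge1/m$, so that
$Q\le m^{d/2}e^{(\log m)^2/4}$. By Hoeffding's inequality, the proportion of such pairs is at
most $2e^{-(\log m)^2/2}$.
\item If $|\rho|=1$, then $Q\le1/p$. The proportion of such pairs is $2^{1-m}$.
\end{itemize}
The last two ranges contribute $o(1/m)$ to the average. Chebyshev's inequality now gives
\[
\mathbb P(N=0)\le\frac{\mathbb EN^2}{(\mathbb EN)^2}-1=O(m^{-1/2}\log^3m),
\]
as required.

\end{document}
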